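\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dee}{{\mathrm d}}
\newtheorem{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{Vanishing Twist at Saddle-Centre and Period-Doubling Bifurcations in Any Number of Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The twist of an integrable Hamiltonian system with $n$ degrees of freedom is a symmetric matrix. Its size is $m=n$ for Kolmogorov's condition and $m=n-1$ for the isoenergetic condition. For $m=1$ Dullin and Ivanov found that it vanishes near a saddle-centre bifurcation, but not near a period doubling. We determine where it is degenerate for every $m$, for generic analytic Hamiltonians including all higher order terms. Near a saddle-centre bifurcation the twistless tori always form exactly one hypersurface. For $m\ge2$ it lies on the opposite side of the bifurcation, and its position is given by a new universal constant. Near a period doubling twistless tori do occur once $m\ge2$. We count them in terms of the curvatures of the bifurcation diagram, with sharp thresholds. In every case the frequency map has a fold.

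\vspace*{1ex}
\noindent
Keywords: Twist; Kolmogorov Condition; Saddle-Centre Bifurcation; Period-Doubling Bifurcation; Frequency Map; Elliptic Integrals
\end{abstract}

\section{Introduction}

Consider an integrable system with $n\ge2$ degrees of freedom in the form $H(u,v,I)$. Here $(u,v)$ are canonical coordinates, and $I\in\R^{n-1}$ are actions whose angles do not appear in $H$. For fixed $I$, each regular closed curve $H=E$ gives a Liouville torus. Its remaining action is $J/2\pi$, where
\[
 J(x)=\oint v\,\dee u,\qquad x=(E,I),
\]
and its frequency vector is $(2\pi,-J_I)/J_E$. So the frequency map is the gradient of $J$ followed by a diffeomorphism, and at fixed energy the frequency ratios are $-J_I/2\pi$. We define the {\em twist matrix} as the Hessian
\[
 M=\nabla^2J\big|_X,\qquad m=\dim X,
\]
where either $X=\R^n$ or $X=\{\dee E=0\}$. The inequality $\det M\ne0$ is Kolmogorov's condition in the first case and the isoenergetic condition in the second. These are the standard hypotheses of the KAM theorem \cite{Arnold}. A torus with $\det M=0$ is called {\em twistless}. The case $m=1$ corresponds to area preserving maps, and $m\ge2$ to symplectic maps of dimension $2m$.

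For $m=1$ twistless tori are known to cause reconnection and meandering \cite{HH,Simo}, and to arise generically at elliptic fixed points \cite{Moeckel,DMS}. For $m=2$ Dullin and Meiss \cite{DM} showed that the frequency map folds near third order resonances. Singular fibres give another way to study the twist. Kn\"orrer \cite{Knorrer} used them to verify Kolmogorov's condition almost everywhere. Zung \cite{Zung} proved that it holds on all tori near a nondegenerate hyperbolic fibre, provided it holds on the centre manifold, and he expected similar results for many degenerate singularities. Near a focus-focus point \cite{Rink,DV}, and in the normal form of the $1:-2$ resonance \cite{CDHS}, Kolmogorov's condition holds although the isoenergetic condition can fail.

The closest earlier work is by Dullin and Ivanov \cite{DI}, who treated the two lowest resonances for $m=1$. In the saddle-centre normal form $v^2/2+u^3/3+\eps u=h$ they found twistless tori on the curve
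\[
 3h=2\gamma_0\,\eps^{3/2},\qquad \eps>0,\qquad\gamma_0\approx0.91522 .
\]
In the period-doubling normal form they showed that there are none. The symplectic geometry of the first singularity has since been described in \cite{CdV,BGK}, but we know of no corresponding result on the twist for $m\ge2$.

Our main result, the Theorem of Section~\ref{sec:U}, settles both bifurcations for all $m$.
\begin{itemize}
\item Near a generic saddle-centre bifurcation the twistless tori form exactly one hypersurface. For $m=1$ it is asymptotic to the curve above. For every $m\ge2$ there are no twistless tori with $\eps\ge0$, and the hypersurface is asymptotic to
\[
 3h=2\gamma_1(-\eps)^{3/2},\qquad\eps<0,\qquad\gamma_1\approx3.26 .
\]
In particular, Kolmogorov's condition fails arbitrarily close to the simplest degenerate singularity.
\item The absence of twistless tori near a period doubling is special to $m=1$. For $m\ge2$ let $K_0,K_1$ be the Gaussian curvatures, within $X$, of the two tangent branches of the bifurcation diagram, and put $\kappa=(K_1+K_0)/(K_1-K_0)$. Apart from the threshold values, twistless tori occur exactly when $-1/3<\kappa<1$ in the supercritical case, and when $-1<\kappa<1$ in the subcritical case. Each family of tori then contains at most one hypersurface of them.
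\end{itemize}

Sections~\ref{sec:SC} and~\ref{sec:PD} analyse the Hessian of the action of the two normal forms. The method is to derive Riccati equations from the Picard--Fuchs equation, as is usual for period functions \cite{CS,Gavrilov}. Section~\ref{sec:U} passes to an arbitrary analytic Hamiltonian, with estimates that are uniform up to the separatrices. We end with a charged particle as an example. All results concern integrable systems. The persistence of twistless tori under perturbation is a separate question, for which see \cite{GHL}.

\section{Saddle-Centre Bifurcation}\label{sec:SC}

The level curves of the normal form are
\begin{equation}\label{nf}
 \frac{v^2}{2}+U(u)=h,\qquad U=\frac{u^3}{3}+\eps u .
\end{equation}
For $\eps\ne0$ put $\gamma=3h/(2|\eps|^{3/2})$. When $\eps<0$ there is a centre at $\gamma=-1$ and a saddle at $\gamma=1$. The regular curves form two families. The ovals exist for $\eps<0$, $|\gamma|<1$. The unbounded curves exist on the whole $(h,\eps)$-plane, slit along the saddle branch.

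Let $A(h,\eps)=\int v\,\dee u$ along a curve, oriented by $\dot u=v$. On an unbounded curve we take the finite part. That is, for $|u|\ge\ell$ with $\ell$ large we expand $v$ in powers of $|u|$ and use the rule $\int_\ell^\infty u^a\dee u=-\ell^{a+1}/(a+1)$. The exponent $a=-1$ does not occur. Hence $A$ is independent of $\ell$, is weighted homogeneous, and differs from the integral over $|u|\le\ell$ by a function analytic at $h=\eps=0$. Define
\begin{equation}\label{defs}
 T=A_h=\int\frac{\dee u}{v}>0,\quad p=\frac{T_h}{T},\quad q=\frac{T_\eps}{T},\quad
 N=\frac1T\begin{pmatrix}A_{hh}&A_{h\eps}\\A_{h\eps}&A_{\eps\eps}\end{pmatrix}.
\end{equation}
We shall see that the twist is governed by $p$ if $m=1$, and by $\det N$ if $m\ge2$.

Move the path off the turning points, into the complex curve. Differentiation then gives
\[
 A_{hh}=-\int\frac{\dee u}{v^3},\qquad A_{h\eps}=\int\frac{u\,\dee u}{v^3},\qquad A_{\eps\eps}=-\int\frac{u^2\dee u}{v^3}.
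\]
Since $\dee(1/v)=(u^2+\eps)v^{-3}\dee u$, the action satisfies Tricomi's equation $A_{\eps\eps}+\eps A_{hh}=0$. Together with Euler's relation for $T$ this gives
\begin{equation}\label{tric}
 \det N=-(q^2+\eps p^2),\qquad 3hp+2\eps q=-\tfrac12 .
\end{equation}
The period satisfies Tricomi's equation too. With $T=|\eps|^{-1/4}S(\gamma)$ and $\sigma={\rm sign}\,\eps$ it becomes
\begin{equation}\label{PF3}
 \big((\gamma^2+\sigma)S'\big)'=-\tfrac5{36}S .
\end{equation}
For $\sigma=-1$ the points $\gamma=\pm1$ are regular singular, with double exponent $0$. The solutions bounded at $\gamma=-1$ are therefore proportional. So $p$, $q$ and $N$ are the same for an oval as for the unbounded curve with the same $(h,\eps)$, and we need only consider the latter. At the separatrix the period diverges, so on either side
\begin{equation}\label{log}
 S=-a(\gamma)\log|\gamma-1|+b(\gamma),\qquad a(1)>0,
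\end{equation}
with $a$ and $b$ analytic.

We begin with the zeros of $p$. By \eqref{PF3} the function $(\gamma^2+\sigma)S'$ has negative derivative. At $\eps=0$ we have $p=-1/(6h)$. So for $\eps>0$ the derivative $S'$ is positive near $-\infty$ and negative near $+\infty$, and it has exactly one zero, which is simple. This is the constant $\gamma_0$ of \cite{DI}. For $\eps<0$ the function $(\gamma^2-1)S'$ vanishes at $\gamma=-1$, whence $S'>0$ for all $\gamma<1$. By \eqref{log} it has a negative limit as $\gamma\downarrow1$, whence $S'<0$ for $\gamma>1$.

We turn to $\det N$. For $\eps>0$ it is negative by \eqref{tric}, because $p$ and $q$ cannot both vanish. For $\eps=-s^2\le0$ it factors as $-(q+sp)(q-sp)$. If $h<2s^3/3$, the unbounded curve lies in $u<-s$, and an integration by parts gives
\[
 T_\eps\pm sT_h=\int\frac{u\mp s}{v^3}\,\dee u=\int\frac{\dee(1/v)}{u\pm s}=\int\frac{\dee u}{(u\pm s)^2\,v}>0 .
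\]
Thus $\det N<0$ there as well. For $\eps=0$ and $h>0$, the derivative $T_\eps$ is a positive multiple of the regularised integral
\begin{equation}\label{beta}
 \int_{-\infty}^1\frac{u\,\dee u}{(1-u^3)^{3/2}}=\tfrac13B(\tfrac23,-\tfrac12)-\tfrac13B(\tfrac23,\tfrac56)<0 .
\end{equation}
Hence $q<0$ and again $\det N<0$.

There remains the sector $\eps<0$, $\gamma>1$. With $P=S'/S$, Euler's relation gives
\[
 \chi_\pm:=4s^2(q\pm sp)=1+6(\gamma\pm1)P,\qquad \det N=-\frac{\chi_+\chi_-}{16s^4}.
\]
Equation \eqref{PF3} reads $(\gamma^2-1)(P'+P^2)+2\gamma P+5/36=0$. Substituting $P=-1/(6(\gamma\pm1))$, we find that at any zero of $\chi_\pm$
\[
 \chi_\pm'=\pm\frac1{3(\gamma^2-1)} .
\]
So $\chi_+$ can only cross zero upwards, and $\chi_-$ only downwards. Both are negative for large $\gamma$, by \eqref{beta}. It follows that $\chi_+$ has no zero. By \eqref{log}, $\chi_-\to1$ as $\gamma\to1$, so $\chi_-$ has exactly one zero $\gamma_1>1$, which is simple. Finally, \eqref{log} gives $|P|\to\infty$ and $\chi_+/P\to12$ on both sides of the separatrix. We have proved the following.

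\begin{prop}\label{p1}
The function $p$ vanishes only for $\eps>0$, $\gamma=\gamma_0$. The function $\det N$ vanishes only for $\eps<0$, $\gamma=\gamma_1>1$. Both zeros are simple, and neither function tends to zero at the centre. At the separatrix $|p|\to\infty$, $q/p\to s$ and $(\det N)/p\to-1/(2s)$.
\end{prop}

The constant $\gamma_1$ is the critical point of $(\gamma-1)^{1/6}S$. In the variable $t=2/(\gamma-1)$, Kummer's solutions of \eqref{PF3} show that this function is proportional to
\[
 {}_2F_1(\tfrac16,\tfrac16;\tfrac13;-t)+\beta\,t^{2/3}\,{}_2F_1(\tfrac56,\tfrac56;\tfrac53;-t).
\]
Matching with $q$ at $\eps=0$ gives $\beta=3\cdot2^{-7/3}B(\frac23,\frac56)/B(\frac13,\frac16)\approx0.12204$. After differentiation and Euler's transformation, the equation for $\gamma_1$ is
\[
 t^{1/3}\,{}_2F_1(\tfrac16,\tfrac16;\tfrac43;-t)=8\beta\;{}_2F_1(-\tfrac16,-\tfrac16;\tfrac23;-t).
\]
A few terms of these alternating series give $t\approx0.884$ and $\gamma_1\approx3.26$. The proofs do not use this value.

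\section{Period-Doubling Bifurcation}\label{sec:PD}

Now the potential in \eqref{nf} is
\[
 U=D\frac{u^4}{4}+\eps u^2,
\]
with $D=1$ in the supercritical and $D=-1$ in the subcritical case. The critical values are $h=0$ and, for $D\eps<0$, $h=-D\eps^2$. Up to the symmetry $(u,v)\mapsto(-u,-v)$ there are five families of regular curves. They are listed in Table~\ref{tab}, whose last two columns are explained below. We keep the definitions \eqref{defs}. The finite part is again well defined, since $v$ expands in even powers of $u$.

\begin{table}[ht]
\centering
\begin{tabular}{rlllrl}
$D$&&curves&region&$\eta$&interval\\ \hline
$1$&I&ovals around the origin&$h>0$&$1$&$(-1/3,\,1)$\\
$1$&II&ovals around a new centre&$\eps<0,\ -\eps^2<h<0$&$-1$&$(1/3,\,1)$\\
$-1$&III&ovals around the origin&$\eps>0,\ 0<h<\eps^2$&$1$&$(-1,\,-1/3)$\\
$-1$&IV&unbounded, meeting $v=0$&$h<\eps_+^2$&$1$&$(-1,\,1)$\\
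$-1$&V&unbounded, meeting $u=0$&$h>\eps_+^2$&$-1$&$(-1,\,1)$
\end{tabular}
\caption{The five families. Here $\eps_+=\max(\eps,0)$.}\label{tab}
\end{table}

The identity $\dee(u/v)=\big(v^{-1}+(Du^4+2\eps u^2)v^{-3}\big)\dee u$ and Euler's relation give
\begin{equation}\label{pde4}
 A_{\eps\eps}=D(T+2\eps T_\eps),\qquad 4hp+2\eps q=-1 .
\end{equation}
This time $A_{\eps\eps}$ is of the same order as $T$. For that reason a constant $c$, coming from the higher order terms, will have to be added to $N_{22}$. By \eqref{pde4},
\begin{equation}\label{fdef}
 \det\begin{pmatrix}p&q\\q&N_{22}+c\end{pmatrix}=Dp\,(1+Dc-f),\qquad f=\frac{Dq^2}{p}-2\eps q .
\end{equation}
The function $f$ is invariant under scaling. We will show that it is strictly monotone along each family.

For $\eps\ne0$ put $w=1+2Dh/\eps^2$ and $T=|\eps|^{-1/2}S(w)$. Differentiating the first equation of \eqref{pde4} with respect to $h$, and expressing $p$ and $q$ through $S$, we get
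\begin{equation}\label{PF4}
 \big((w^2-1)S'\big)'=-\tfrac3{16}S,\qquad f=w+\frac{S}{8S'}+2(w^2-1)\frac{S'}{S}.
\end{equation}
These equations are invariant under $(w,f)\mapsto(-w,-f)$. Replace $(w,f)$ by $\eta\,(w,f)$, with $\eta$ from Table~\ref{tab}. Modulo scaling, each family then follows all or part of one path:
\begin{enumerate}
\item $w$ increases from a separatrix at $w=-1$ to $+\infty$, and $S$ is analytic at $w=1$;
\item the family crosses $\eps=0$;
\item $w$ decreases from $+\infty$ to a separatrix at $w=1$.
\end{enumerate}
Families IV and V follow the whole path. Families II and III follow the part before the regular point $w=1$, and family I the part after it. For these three families the regular point is the centre. At a separatrix $S$ has a logarithmic singularity as in \eqref{log}.

The function $(w^2-1)S'$ is decreasing in $w$. On the first leg it vanishes at $w=1$, and on the last leg it has a negative limit there. Hence $S'<0$ on both legs. Also $p=-1/(4h)$ at $\eps=0$. So $p$ never vanishes, which recovers the result of \cite{DI}, and $f$ is analytic along the path.

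At a separatrix $S'/S\to-\infty$ and $(w^2-1)S'/S\to0$. Thus $f$ tends to $-1$ at the start of the path and to $1$ at its end. At the regular point the series $S/S(1)=1-\frac3{32}(w-1)+\frac{105}{4096}(w-1)^2+\dots$ gives
\begin{equation}\label{start}
 f(1)=-\tfrac13,\qquad f'(1)=\tfrac1{48}.
\end{equation}

To study the critical points of $f$, put $Z=S/(4S')<0$ and $\xi=w+Z$. Then \eqref{PF4} gives
\[
 2Zf=\xi^2-1,\qquad 4(w^2-1)\xi'=5(\xi^2-1)-2\xi Z=2Z(5f-\xi).
\]
The first equation implies $Zf'=(\xi-f)\xi'+f$ and $w^2-1=Z(2f-2\xi+Z)$. Combining these with the second equation, we obtain
\begin{equation}\label{ric}
 2(w^2-1)f'=2f\xi-f^2-1 .
\end{equation}
Suppose that $f'=0$ at a point with $w\ne\pm1$. Then $2f\xi=f^2+1$, so $f\neq0$ and $|\xi|\ge1$. Since $2Zf=\xi^2-1$ and $Z<0$, it follows that $f<0$. Differentiating \eqref{ric} at this point gives
\[
 4(w^2-1)^2f''=2fZ(5f-\xi)=Z\,(9f^2-1).
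\]
So every such critical point is a strict minimum if $f>-1/3$, and a strict maximum if $f<-1/3$.

There is no critical point at $\eps=0$. Indeed, in the original signs, \eqref{pde4} gives $p_\eps=q_h=2pq$ and $q_\eps=Dp-q^2$ there. Hence $f_\eps=-4Dq^3/p$. This is not zero, because $T_\eps=\int u^2v^{-3}\dee u$ is a nonzero multiple of $B(\frac34,-\frac12)$ for families I and IV, and of $B(\frac34,\frac34)$ for family V.

Now start at the point \eqref{start} and follow the path forwards. Up to the first critical point $f$ increases and exceeds $-1/3$. That point would be a strict minimum, which is impossible. Going backwards, $f$ decreases below $-1/3$, and the first critical point would be a strict maximum, which is equally impossible. Undoing the reflection by $\eta$, we arrive at the following.

\begin{prop}\label{p2}
On each of the five families $p\ne0$, also in the limit at a centre. At a separatrix $|p|\to\infty$ and $q/p$ stays bounded. Modulo scaling, $f$ maps each family diffeomorphically onto its interval in Table~\ref{tab}.
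\end{prop}

\section{Universality}\label{sec:U}

Let $H(u,v,I)$ be real analytic. Measure $x=(E,I)$ from the bifurcation value, and put $G(u,v;x)=H-E$. The $(u,v)$-plane may be replaced by any surface with an exact analytic area form. Our first assumption fixes the type of the singular fibre.

\begin{itemize}
\item[(A)] The component $\Lambda$ of $G(\,\cdot\,;0)=0$ through the origin is compact, and the origin is its only critical point. Either this point has type $A_2$ (saddle-centre, $k=3$), or it has type $A_3$ and $H$ is even in $(u,v)$ near it (period doubling, $k=4$).
\end{itemize}

For a period doubling, $H$ is the Hamiltonian on the double cover. Passing to the cover changes the actions linearly and does not affect either nondegeneracy condition. Symmetric pitchfork bifurcations are included too.

The following lemma is a case of the versality theorems of Kostov \cite{Kostov} and Colin de Verdi\`ere \cite{CdV}. We prove it because we need the real and the even version.

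\begin{lemma}
There are analytic functions $h(x)$, $\eps(x)$ vanishing at $x=0$, and local canonical coordinates depending analytically on $x$, in which $G$ is a nowhere vanishing multiple of $v^2/2+U(u)-h$.
\end{lemma}

\begin{proof}
After a linear canonical change, $G_{vv}\ne0$ at the origin. Weierstrass preparation and a canonical shear in $v$ turn $G$ into a unit times $v^2/2+V(u;x)$. If $G$ is even then so is $V$, by uniqueness of the preparation. A canonical scaling gives $V(u;0)=U_0(u)+O(u^{k+1})$, where $U_0$ is $u^3/3$ or $Du^4/4$. It suffices to solve
\begin{equation}\label{conj}
 V=\phi'(u)^2\,\big(U(\phi(u))-h\big)
\end{equation}
for $(\phi,\eps,h)$, since $(\phi(u),v/\phi'(u))$ are then the required coordinates.

Let $\mathcal B$ be the Banach algebra of real power series with norm $\sum|a_j|$. The right side of \eqref{conj} is a polynomial map from $\{\phi:\phi'\in\mathcal B\}\times\R^2$ to $\mathcal B$. For $k=4$ we restrict it to odd $\phi$, and its values are even. Its derivative at $(u,0,0)$ takes the $\eps$ and $h$ directions to $u^{k-2}$ and $-1$, and the variation $u^j$ of $\phi$ to $\pm(1+2j/k)u^{j+k-1}$. This derivative is an isomorphism. By the inverse function theorem, \eqref{conj} has a solution depending analytically on $V$, for $V$ near $U_0$ in $\mathcal B$.

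This applies to $\lambda^{-k}V(\lambda u;x)$ if first $\lambda$ and then $x$ is small, and \eqref{conj} is invariant under this scaling. At $x=0$ the polynomial $U-h$ must have a root of order $k$, so $h=\eps=0$.
\end{proof}

Our second assumption is one of genericity. Derivatives are taken at $x=0$ in the linear coordinates $(E,I)$.

\begin{itemize}
\item[(B)] The differentials $\dee h$ and $\dee\eps$ are independent. If $m=1$, then $\dee h|_X\ne0$. If $m\ge2$, they are independent on $X$, and $\nabla^2h$ is nondegenerate on $Y=X\cap\ker\dee h\cap\ker\dee\eps$.
\end{itemize}

The last condition is empty for $m=2$. For $k=4$ and $m\ge2$, the branches $h=0$ and $h+D\eps^2=0$ of the bifurcation diagram are tangent at $x=0$. Let $K_0$ and $K_1$ be the determinants of $\nabla^2h$ and $\nabla^2(h+D\eps^2)$ on $X\cap\ker\dee h$, in a common basis. Up to a common factor they are the Gaussian curvatures of the two branches within $X$. We will see that (B) implies $K_0\ne K_1$, and we set
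\[
 \kappa=\frac{K_1+K_0}{K_1-K_0}.
\]

\begin{theorem}
Assume {\rm(A)} and {\rm(B)}. The following holds for all Liouville tori sufficiently near the singular fibre.
\begin{enumerate}
\item Saddle-centre. No torus inside the separatrix loop is twistless. Among the other tori, the twistless ones form exactly one analytic hypersurface, on which
\begin{align*}
 3h&=2\gamma_0\,\eps^{3/2}+O(\eps^2),&&\eps>0,&&\text{if }m=1,\\
 3h&=2\gamma_1(-\eps)^{3/2}+O(\eps^2),&&\eps<0,&&\text{if }m\ge2 .
\end{align*}
\item Period doubling. If $m=1$, no torus is twistless. If $m\ge2$, take a connected family of tori and its interval in Table~\ref{tab}. If $\kappa$ lies in this interval, the twistless tori of the family form exactly one analytic hypersurface, which accumulates at $x=0$ and on which $f\to\kappa$ as $x\to0$. If $\kappa$ lies outside the closed interval, there are none.
\item At all these twistless tori the frequency map (in the isoenergetic case, the frequency ratio map) has a Whitney fold.
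\end{enumerate}
\end{theorem}

\begin{proof}
{\em The action.} Fix a small box around the origin in the coordinates of the Lemma. Outside the box, $\Lambda$ consists of at most two regular arcs, and these move analytically with $x$. A nearby regular closed curve is either an oval inside the box, or it consists of such arcs and of $\nu\in\{1,2\}$ truncated unbounded curves of the normal form. If $\nu=2$, the two curves are exchanged by $(u,v)\mapsto(-u,-v)$ and have the same action. The change of coordinates alters $v\,\dee u$ by an exact form, which contributes analytic terms at the endpoints. With $\nu=1$ for ovals, we therefore have on each family, up to sign,
\[
 J(x)=\nu A(h(x),\eps(x))+R(x),
\]
where $R$ is analytic at $x=0$. Regarding $N$ as a quadratic form in $(\dee h,\dee\eps)$, the chain rule gives
\begin{equation}\label{chain}
 \frac{\nabla^2J}{\nu T}=N+Q,\qquad Q=\nabla^2h+\frac{A_\eps}{T}\nabla^2\eps+\frac{\nabla^2R}{\nu T}.
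\end{equation}

{\em Scaling.} Put $r=(h^4+\eps^{2k})^{1/(4k)}$, and let $\vartheta$ be an analytic parameter on the curve $r=1$. A hat denotes the value on this curve, so that
\[
 h=r^k\hat h,\quad \eps=r^2\hat\eps,\quad T=r^{1-k/2}\hat T,\quad p=r^{-k}\hat p,\quad q=r^{-2}\hat q .
\]
Each family corresponds to an interval of $\vartheta$ whose ends are centres or separatrices. On the whole interval $\hat T$ is bounded below. By Propositions~\ref{p1} and~\ref{p2}, $|\hat q|\le C(1+|\hat p|)$. Also $A_\eps=-\int u^{k-2}\dee u/v$. On $r=1$ the part of this integral with $|u|\le\ell$ is at most $\ell^{k-2}\hat T$ in modulus, and the finite part of the tail is bounded. Hence $A_\eps/T=O(r^{k-2})$ and $1/T=O(r^{k/2-1})$. It follows that $Q\to\nabla^2h(0)$ as $x\to0$, uniformly on the family.

Complete $(h,\eps)$ to local coordinates $(h,\eps,y)$, and put $\rho=r^{1/2}$. For $\vartheta$ inside its interval, $Q$ is analytic in $(\rho,\vartheta,y)$ up to and including $\rho=0$.

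{\em The determinant.} We now define a function $\Delta$ which is a nonvanishing multiple of $\det M$. If $m=1$, span $X$ by $e_1$ with $\dee h(e_1)=1$. Then \eqref{chain}, \eqref{tric} and \eqref{pde4} give
\begin{equation}\label{D1}
 \Delta:=\frac{r^kM(e_1,e_1)}{\nu T}=\hat p+O\big(r(1+|\hat p|)\big).
\end{equation}

If $m\ge2$, choose a basis $e_1,\dots,e_m$ of $X$, analytic in $x$, with $\dee h(e_i)=\delta_{1i}$ and $\dee\eps(e_i)=\delta_{2i}$. The form $N$ then occupies the upper left $2\times2$ block. By (B), the block $Q_Y$ of $Q$ belonging to $e_3,\dots,e_m$ has a bounded inverse. Let $\Sigma$ be its Schur complement in $Q|_X$. This $2\times2$ matrix has a limit as $x\to0$, and
\begin{gather*}
 \det M=(\nu T)^m\det Q_Y\,\det(N+\Sigma),\\
 \det(N+\Sigma)=\det N+p\,\Sigma_{22}-2q\,\Sigma_{12}+N_{22}\Sigma_{11}+\det\Sigma .
\end{gather*}
For $k=3$ we have $N_{22}=-\eps p$ and $\det N=r^{-4}\det\hat N$. Therefore
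\begin{equation}\label{D2}
 \Delta:=r^4\det(N+\Sigma)=\det\hat N+O\big(r(1+|\hat p|)\big).
\end{equation}
For $k=4$, Proposition~\ref{p2} shows that $|\hat p|$ is bounded below, so $(1+|q|)/|p|=O(r^2)$. By \eqref{fdef},
\begin{equation}\label{D3}
 \Delta:=\frac Dp\det(N+\Sigma)=1+D\Sigma_{22}-f+O(r^2).
\end{equation}
In the limit $x\to0$ we have $K_0=\Sigma_{22}\det Q_Y$ and $K_1=(\Sigma_{22}+2D)\det Q_Y$. So $K_0\neq K_1$, and $1+D\Sigma_{22}\to\kappa$.

{\em The zeros.} The leading terms of \eqref{D1}, \eqref{D2} and \eqref{D3} are $\hat p$, $\det\hat N$ and $\kappa-f$. By Propositions~\ref{p1} and~\ref{p2}, each has at most one zero $\vartheta_0$ on a family, and this zero is simple. Outside any neighbourhood of $\vartheta_0$, or everywhere if there is no zero, the first two are at least a constant times $1+|\hat p|$ in modulus. The third is bounded away from zero there, since $\kappa$ is not an endpoint of the interval. These bounds hold up to the ends of the family. So for small $x$ all zeros of $\Delta$ lie near $\vartheta_0$.

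Near $\vartheta_0$ the function $\Delta$ is analytic in $(\rho,\vartheta,y)$, and $\partial_\vartheta\Delta\ne0$ at $(0,\vartheta_0,0)$. By the implicit function theorem its zeros form a single analytic graph $\vartheta=\vartheta(\rho,y)$. For $k=3$ the leading term is independent of $y$ and the error is $O(r)$. Hence $\gamma$ differs from $\gamma_0$ or $\gamma_1$ by $O(|\eps|^{1/2})$. This proves the first two statements.

{\em The fold.} We must show that on the graph $\ker M$ is spanned by one vector $\zeta$, and that $\dee\Delta(\zeta)\ne0$. For $m=1$ take $\zeta=r^ke_1$. For $m\ge2$ we have $\hat p(\vartheta_0)\ne0$, which for $k=3$ follows from $\chi_-=0$. So $N+\Sigma$ has rank one, and $\ker M$ is spanned by a vector with
\[
 \dee\eps(\zeta)=r^2,\qquad \dee h(\zeta)=-r^2\,\frac{q+\Sigma_{12}}{p+\Sigma_{11}},\qquad \dee y(\zeta)=O(r^2).
\]
As $x\to0$, the scaled vector $(r^{-k}\dee h(\zeta),r^{-2}\dee\eps(\zeta))$ tends to $(-\hat q/\hat p,1)$ if $m\ge2$. If $m=1$ it tends to $(1,0)$, and $\hat p(\vartheta_0)=0$. In both cases the limit is tangent to a level line of $T$. Since $T$ has nonzero weight, it is transverse to the scaling direction. Thus $\dee\vartheta(\zeta)$ has a nonzero limit, while $\dee\rho(\zeta)$ and $\dee y(\zeta)$ tend to zero. Hence $\dee\Delta(\zeta)\ne0$ for small $x$.
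\end{proof}

The condition $|\kappa|<1$ is equivalent to $K_0K_1<0$. For $n=2$ it says that the two branches of the bifurcation diagram in the $(E,I)$-plane bend to opposite sides of their common tangent. The ovals impose further conditions. Family I has twistless tori for $K_1/K_0<-1/2$, family II for $K_1/K_0<-2$, and family III for $-1/2<K_1/K_0<0$.

\section{Example: A Charged Particle}

The Hamiltonian
\[
 H=\frac{v^2}2+\frac a4u^4-I_1u^2+gu+\frac{I_1^2+I_2^2}{2},\qquad a>0,
\]
describes a charged particle with vector potential $(0,u^2,0)$ and electric potential $(a-2)u^4/4+gu$. The two ignorable directions are taken to be periodic. We assume $I_2\ne0$. Kolmogorov's condition has $m=3$ and the isoenergetic condition has $m=2$.

For $g\ne0$ there is a saddle-centre bifurcation at $u_*=(g/2a)^{1/3}$, $I_1=3au_*^2/2$. The only other critical point is the strict global minimum, so (A) holds. Differentiating \eqref{conj} shows that $\dee h$ and $\dee\eps$ span the same plane as $G_x$ and $G_{ux}$, and that $\nabla^2h$ is a nonzero multiple of $G_{xx}$ on $Y$. Here
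\[
 G_x=-\dee E+(I_1-u_*^2)\,\dee I_1+I_2\,\dee I_2,\qquad G_{ux}=-2u_*\,\dee I_1,\qquad G_{xx}|_Y=\dee I_2^2 .
\]
So (B) holds in both cases, and both conditions fail near $\gamma=\gamma_1$, $\eps<0$. If the degree of freedom $I_2$ is removed and $a\ne2/3$, Kolmogorov's condition still fails near $\gamma_1$. The isoenergetic condition then has $m=1$, and fails instead near $\gamma=\gamma_0$, $\eps>0$. Adding a free rotor thus moves the isoenergetically twistless tori to the other side of the bifurcation.

For $g=0$ there is a supercritical pitchfork at $I_1=0$. Its branches are
\[
 2E=I_1^2+I_2^2\qquad\text{and}\qquad 2E=(1-2/a)I_1^2+I_2^2 .
\]
For both conditions $K_1/K_0=1-2/a$, and so $\kappa=1-a$. Near the bifurcation there are no twistless tori if $a>4/3$. If $2/3<a<4/3$, they occur in family I only. If $a<2/3$, they also occur in each of the two wells.

The two thresholds can be checked independently from the Birkhoff normal form $E=E_0(I)+\omega j+\tau j^2/2+\dots$, where $j=J/2\pi$. At the origin, $\omega^2=-2I_1$ and $\tau=3a/(4\omega^2)$. At the new centres, $\omega^2=4I_1$ and $\tau=-3a/\omega^2$. The Hessian determinants of $E$ at $j=0$ are $(3a-4)/(4\omega^2)$ and $(2-3a)/\omega^2$. They change sign at $a=4/3$ and $a=2/3$, that is, at $\kappa=-1/3$ and $\kappa=1/3$.

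\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold. {\em Mathematical Methods of Classical Mechanics}. Springer, 1978.

\bibitem{BGK} A.~Bolsinov, L.~Guglielmi, and E.~Kudryavtseva. Symplectic invariants for parabolic orbits and cusp singularities of integrable systems with two degrees of freedom. arXiv:1802.09910, 2018.

\bibitem{CS} S.-N. Chow and J.~A. Sanders. On the number of critical points of the period. {\em J. Differential Equations}, 64:51--66, 1986.

\bibitem{CdV} Y.~Colin de Verdi\`ere. Singular Lagrangian manifolds and semiclassical analysis. {\em Duke Math. J.}, 116:263--298, 2003.

\bibitem{CDHS} R.~H. Cushman, H.~R. Dullin, H.~Han{\ss}mann, and S.~Schmidt. The $1:\pm2$ resonance. {\em Regul. Chaotic Dyn.}, 12:642--663, 2007.

\bibitem{DI} H.~R. Dullin and A.~V. Ivanov. (Vanishing) twist in the saddle-centre and period-doubling bifurcation. arXiv:nlin/0305033, 2003.

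\bibitem{DM} H.~R. Dullin and J.~D. Meiss. Twist singularities for symplectic maps. {\em Chaos}, 13:1--16, 2003.

\bibitem{DMS} H.~R. Dullin, J.~D. Meiss, and D.~G. Sterling. Generic twistless bifurcations. {\em Nonlinearity}, 13:203--224, 2000.

\bibitem{DV} H.~R. Dullin and S.~V\~u Ng\d{o}c. Vanishing twist near focus-focus points. {\em Nonlinearity}, 17:1777--1785, 2004.

\bibitem{Gavrilov} L.~Gavrilov. Remark on the number of critical points of the period. {\em J. Differential Equations}, 101:58--65, 1993.

\bibitem{GHL} A.~Gonz\'alez-Enr\'iquez, A.~Haro, and R.~de la Llave. Singularity theory for non-twist KAM tori. {\em Mem. Amer. Math. Soc.}, 227(1067), 2014.

\bibitem{HH} J.~E. Howard and S.~M. Hohs. Stochasticity and reconnection in Hamiltonian systems. {\em Phys. Rev. A}, 29:418, 1984.

\bibitem{Knorrer} H.~Kn\"orrer. Singular fibres of the momentum mapping for integrable Hamiltonian systems. {\em J. Reine Angew. Math.}, 355:67--107, 1985.

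\bibitem{Kostov} V.~P. Kostov. Versal deformations of differential forms of degree $\alpha$ on the line. {\em Funct. Anal. Appl.}, 18:335--337, 1984.

\bibitem{Moeckel} R.~Moeckel. Generic bifurcations of the twist coefficient. {\em Ergodic Theory Dynam. Systems}, 10:185--195, 1990.

\bibitem{Rink} B.~Rink. A Cantor set of tori with monodromy near a focus-focus singularity. {\em Nonlinearity}, 17:347--356, 2004.

\bibitem{Simo} C.~Sim\'o. Invariant curves of analytic perturbed nontwist area preserving maps. {\em Regul. Chaotic Dyn.}, 3:180--195, 1998.

\bibitem{Zung} N.~T. Zung. Kolmogorov condition near hyperbolic singularities of integrable Hamiltonian systems. {\em Regul. Chaotic Dyn.}, 12:680--688, 2007.

\end{thebibliography}

\end{document}
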